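\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Superprocesses conditioned on large total mass]{Local convergence and condensation of superprocesses conditioned on large total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition a superprocess in a bounded domain of $\R^d$ to have large total mass. The motion is Brownian motion killed at the boundary, and the branching mechanism is any critical or subcritical one with all exponential moments. For $d\le 9$ the conditioned process converges locally to a non-explosive limit, in every domain. In a ball the local limit exists in every dimension. For $d\ge16$ it explodes in finite time for every branching mechanism, even for super-Brownian motion, which has no jumps. Both behaviours occur in each dimension from $10$ to $15$.
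\end{abstract}

\maketitle

\section{Introduction}

Consider a superprocess $X=(X_t)$ in a bounded domain $D\subset\R^d$, with natural filtration $(\mathcal F_t)$. Its motion is Brownian motion killed on $\partial D$, and its branching mechanism $\Phi$ is critical or subcritical. Write $\bP_\mu$ for its law when $X_0=\mu$, and put
\[
\sigma_t=\int_0^t\la X_s,1\ra\,ds,\qquad \sigma=\sigma_\infty .
\]
We call $\sigma$ the \emph{total mass} of $X$. The classical way to make a superprocess large is to condition it to survive for a long time. The limit is then a size-biased process, in which mass immigrates along an immortal particle, or \emph{spine}; see \cite{RR,Ev,LRSS}. In this paper we look for the limit of $\bP_\mu[\,\cdot\,|\sigma>r]$ on $\mathcal F_t$ as $r\to\infty$.

Without space, this conditioning has a long history. A Galton--Watson tree conditioned on large total progeny converges locally to a tree with an infinite spine if its offspring law can be made critical by exponential tilting. Otherwise there is \emph{condensation}: the spine is finite and ends at a vertex of infinite degree. See Jonsson and Stef\'ansson \cite{JS}, Janson \cite{J}, and Abraham and Delmas \cite{AD14}. He and Li \cite{HL} introduced the conditioning of large total mass for continuous-state branching processes. They treated the stable case and its tiltings, and conjectured the same dichotomy in general. There condensation means that the limit is sent to $\infty$ at a finite time. Further results are due to He \cite{He} and to Abraham and Delmas \cite{AD26}. In all these results and conjectures, condensation is caused by large jumps, and it does not occur when the offspring law or the L\'evy measure has all exponential moments.

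We show that this picture changes in space. Assume that the L\'evy measure has all exponential moments. The function $u_\lambda(x)=\log\bE_{\delta_x}[e^{\lambda\sigma}]$ is the minimal solution of the Gelfand-type problem
\begin{equation}\label{gel}
-\Delta u=\lambda+\Phi(-u)\ \text{ in }D,\qquad u=0\ \text{ on }\partial D .
\end{equation}
Let $\lambda^*$ be the extremal parameter and $u^*=u_{\lambda^*}$ the \emph{extremal solution}. With $h$ a suitable positive solution of the linearization of \eqref{gel} at $u^*$, our local limits have the density
\begin{equation}\label{M}
M_t=\frac{\la X_t,h\ra}{\la\mu,h\ra}\exp\big\{\lambda^*\sigma_t+\la X_t,u^*\ra-\la\mu,u^*\ra\big\}.
\end{equation}
If $u^*$ is bounded, Theorem \ref{lcb} shows that $\bE_\mu[M_t]=1$ and that the conditioned laws converge in total variation on $\mathcal F_t$. If $D$ is a ball and $u^*$ is unbounded, Theorem \ref{lcs} shows that the local limit still exists, for every $\mu$ supported away from the centre. Now $\bE_\mu[M_t]$ is the probability that the spine has not reached the centre by time $t$, and the missing probability corresponds to $\sigma_t\to\infty$. Theorem \ref{main} gives the sharp dimensions:
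\begin{itemize}
\item if $d\le9$, there is no condensation, for any domain and any $\Phi$;
\item if $d\ge16$, there is condensation in every ball and for every $\Phi$;
\item if $10\le d\le15$, both cases occur in every ball, depending on $\Phi$.
\end{itemize}
In particular, super-Brownian motion in a ball condenses if and only if $d\ge16$. We know of no earlier condensation theorem for a superprocess with continuous paths.

As in \cite{HL}, the proofs go through a ratio limit theorem for $\sigma$. When $u^*$ is bounded, we get it from a square-root singularity at $\lambda^*$ (Theorem \ref{tailb}), as one does for finitely many types; see \cite[Section VII.6]{FS}. When $u^*$ is unbounded we have no expansion at $\lambda^*$. Instead we prove that $\sigma$ is convolution equivalent without finding the order of its tail (Proposition \ref{ratio} and Theorem \ref{tails}). The argument combines Kendall's identity with the idea behind the ratio limit theorems of Chung and Erd\H{o}s \cite{CE} and Stone \cite{St}. A discrete counterpart of this combination is used in \cite{AD14}.

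Critical dimensions for extremal solutions go back to Joseph and Lundgren \cite{JL}, who found $10$ for the nonlinearity $\lambda e^u$ and $16$ for $\lambda(1+u)^2$. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved regularity for $d\le9$ for general increasing convex nonlinearities in smooth domains. Our nonlinearity need not be monotone and our domain need not be smooth, so we use the older method of Crandall and Rabinowitz \cite{CR}. Singular extremal solutions are detected by Hardy's inequality, as in Brezis and V\'azquez \cite{BV}. For general nonlinearities $F$, the results in \cite{MN,Ku} assume that $F'^2/(FF'')$ has a limit at infinity. We need a bound for all branching mechanisms and all radii, and we obtain it in Lemma \ref{ode} from an invariant region.

We leave three questions open: domains other than balls in which $u^*$ is unbounded, L\'evy measures with heavier tails, and the conditioning on $\{\sigma=r\}$.

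Section \ref{s:pre} collects facts on superprocesses. Section \ref{s:ext} deals with the extremal solution, Section \ref{s:mass} with the tail of the total mass, and Section \ref{s:lc} with local convergence.

\section{Preliminaries}\label{s:pre}

\subsection{Superprocesses and exit measures}

Let $D\subset\R^d$ be bounded, open and connected. Under $\Pi_x$, let $\xi$ be a Brownian motion with generator $\Delta$ started at $x$, and let $\tau_O$ be its exit time from an open set $O$. We write $\Pi_\mu=\int\mu(dx)\Pi_x$. The Green operator $G$ of $D$ maps bounded Borel functions into $C_b(D)\cap H^1_0(D)$. It is compact on $C_b(D)$, and bounded from $L^q$ to $L^\infty$ for $q>\max(1,d/2)$.

The branching mechanism is
\[
\Phi(z)=\alpha z+\beta z^2+\int_{(0,\infty)}(e^{-z\theta}-1+z\theta)\,\pi(d\theta),
\]
where $\beta\ge0$ and $\int(\theta\wedge\theta^2)\pi(d\theta)<\infty$. The following assumption is in force everywhere.

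\begin{assumption}\label{A}
We have $\alpha\ge0$, $(\beta,\pi)\ne(0,0)$, and $\int_{(1,\infty)}e^{a\theta}\pi(d\theta)<\infty$ for all $a>0$.
\end{assumption}

Then $f(z)=\Phi(-z)$ is entire and strictly convex on $\R$, and
\[
f(z)=-\alpha z+f_0(z),\qquad f_0(z)=\sum_{n\ge2}a_nz^n,\qquad a_n\ge0,\quad a_2>0.
\]
So for $u\ge0$ and $0\le j\le1$,
\begin{equation}\label{conv}
jf(u)-f(ju)\ge a_2j(1-j)u^2,\qquad f'(u)-f'(ju)\ge(1-j)f_0'(u).
\end{equation}
Let $\bar u\ge0$ be the point where $f$ is minimal, and put $\bar\lambda=-f(\bar u)\ge0$. The function $F_\lambda=\lambda+f$ is positive when $\lambda>\bar\lambda$.

Initial measures are finite and nonzero, and we write $\bP_x$ for $\bP_{\delta_x}$. We recall some facts from Dynkin \cite{Dy91,Dy93}. For an open set $O\subset D$, let $X^O_t$ be the part of $X_t$ whose ancestral lines have stayed in $O$. Define $\sigma^O_t$ and $\sigma^O$ from $X^O$ as before. They increase with $O$. Let $Y^O$ be the mass of the exit measure from $O$, which lives on $D\cap\partial O$. By the Markov property, given $X^O$ and the exit measure, $\sigma-\sigma^O$ is distributed as the total mass of the superprocess started from that measure.

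Given a bounded Borel function $k$ on $[0,\infty)$ and a constant $g$, put
\[
Z_s=\int_0^\infty k(s+t)\la X^O_t,1\ra\,dt+gY^O,\qquad w(s,x)=\log\bE_x[e^{Z_s}].
\]
Let $Kv(s,x)=\Pi_x\int_0^{\tau_O}e^{-\alpha t}v(s+t,\xi_t)\,dt$. If $k,g\le0$, then $\bE_\mu[e^{Z_0}]=e^{\la\mu,w(0,\cdot)\ra}$ and
\begin{equation}\label{LL}
w=m+Kf_0(w),
\end{equation}
where $m(s,x)=\bE_x[Z_s]=Kk(s,x)+g\,\Pi_x[e^{-\alpha\tau_O};\tau_O<\tau_D]$. The same equation holds, with the corresponding mean $m$, if a term $\la X^O_{t-s},\varphi\ra\one\{s\le t\}$ with $\varphi\le0$ bounded is added to $Z_s$. By analytic continuation, \eqref{LL} also holds for complex constants $k,g$ with nonpositive real parts. Then $w$ is the L\'evy--Khintchine exponent, and it is bounded because the first moments are.

\subsection{Two lemmas on the log-Laplace equation}

We need \eqref{LL} for positive arguments, where $w$ may be infinite.

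\begin{lem}\label{exp}
Let $k,g\ge0$, and let $\mu$ be a measure on $O$.

{\rm(a)} The function $w$ is the minimal $[0,\infty]$-valued solution of \eqref{LL}, and $\bE_\mu[e^{Z_0}]=e^{\la\mu,w(0,\cdot)\ra}$. If $k$ and $g$ are small enough, then $w$ is bounded.

{\rm(b)} Let $v\ge0$ be a classical solution of $-\partial_sv-\Delta v\ge k+f(v)$ in $[0,\infty)\times O$, with boundary values at least $g$ on $D\cap\partial O$. Then $w\le v$. If $d\ge2$, one point of $O$ may be left out of both the hypothesis and the conclusion.

{\rm(c)} Suppose that $\la\mu,w(0,\cdot)\ra<\infty$, and put $e_t=\exp\int_0^tf'(w(s,\xi_s))\,ds$. Then for Borel $\varphi\ge0$,
\begin{align*}
\bE_\mu[Y^Oe^{Z_0}]&=e^{\la\mu,w(0,\cdot)\ra}\,\Pi_\mu[e_{\tau_O};\tau_O<\tau_D],\\
\bE_\mu[\la X^O_t,\varphi\ra e^{Z_0}]&=e^{\la\mu,w(0,\cdot)\ra}\,\Pi_\mu[e_t\varphi(\xi_t);t<\tau_O].
\end{align*}
\end{lem}

\begin{proof}
We may take $\varphi$ bounded. Let $Z'_s$ be $Y^O$ or $\la X^O_{t-s},\varphi\ra\one\{s\le t\}$, and let $m'$ be its mean. For small complex $z,z'$, the contraction principle shows that $W=zm+z'm'+Kf_0(W)$ has a unique small bounded solution, which is analytic in $(z,z')$. For small $z,z'\le0$ this solution is $\log\bE_x[e^{zZ_s+z'Z'_s}]$. Hence its Taylor series is the cumulant series of $(Z_s,Z_s')$. This vector is nonnegative and infinitely divisible. By the L\'evy--Khintchine formula, the series therefore sums to $\log\bE_x[e^{zZ_s+z'Z'_s}]\in[0,\infty]$ for all $z,z'\ge0$. The cumulants under $\bP_\mu$ are obtained by integrating against $\mu$.

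The Picard iterates started from $0$ are power series with nonnegative coefficients, and these coefficients increase to those of $W$. Monotone convergence at $(z,z')=(1,0)$ gives (a). In (b), It\^o's formula and Fatou's lemma give $v\ge m+Kf_0(v)$, so $v$ dominates all the iterates. A point may be left out because it is polar.

The coefficient $W_1$ of $z'$ in $W$ satisfies $W_1=m'+K(f_0'(W|_{z'=0})W_1)$ as a power series in $z$, so it equals the Neumann series of this equation. All terms are nonnegative, and we may set $z=1$. The Neumann series then sums to the Feynman--Kac expressions in (c).
\end{proof}

The next lemma will exclude lattice effects.

\begin{lem}\label{aper}
Let $O$ be a domain and $\lambda,q\in\R$. Let $v$ be a bounded real solution of $-\Delta v=\lambda+f(v)$, and $w$ a bounded complex solution of $-\Delta w=\lambda+iq+f(w)$, in $O$. Suppose that $\re w\le v$, with equality at some point. Then $\re w\equiv v$ and $\im w$ is constant. If this constant is $0$, then $q=0$.
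\end{lem}

\begin{proof}
We have $\re f(w)=f(\re w)-J$, where
\[
J=\beta(\im w)^2+\int e^{\theta\re w}\big(1-\cos(\theta\im w)\big)\pi(d\theta)\ge0 .
\]
So $n=v-\re w\ge0$ satisfies $-\Delta n+Cn\ge J$ for some constant $C\ge0$. By the strong maximum principle $n\equiv0$, and hence $J\equiv0$. Since $(\beta,\pi)\neq(0,0)$, the continuous function $\im w$ takes its values in a countable set, so it is constant. The last claim follows from the imaginary part of the equation.
\end{proof}

\section{The extremal solution}\label{s:ext}

\subsection{Basic properties}

For $\lambda\ge0$ let $u_\lambda(x)=\log\bE_x[e^{\lambda\sigma}]$, and define
\[
\lambda^*=\sup\{\lambda:u_\lambda\text{ is bounded}\},\qquad u^*=u_{\lambda^*},\qquad V=f'(u^*).
\]
By monotone convergence, $u_\lambda\uparrow u^*$ as $\lambda\uparrow\lambda^*$. By Lemma \ref{exp}, $\lambda^*>0$, and whenever $u_\lambda$ is bounded,
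\begin{equation}\label{ueq}
u_\lambda=G(\lambda+f(u_\lambda)).
\end{equation}
In that case $u_\lambda\in C^2(D)\cap H^1_0(D)$ and $-\Delta u_\lambda=F_\lambda(u_\lambda)$.

When $D$ is the ball $B_R=\{|x|<R\}$, we regard radial functions as functions of $|x|$, and we write $O_\rho=\{\rho<|x|<R\}$ for $0<\rho<R$. By \eqref{LL}, $u_\lambda$ is then the $\alpha$-potential of a nonnegative radial function. If such a potential is finite at one point of $D\setminus\{0\}$, it is finite and continuous on $D\setminus\{0\}$ and tends to $0$ at $\partial D$. This is seen from the Green function of the radial motion. In that case $u_\lambda$ is a classical solution in $D\setminus\{0\}$.

\begin{lem}\label{stab}
The number $\lambda^*$ is finite, and $u^*$ is finite almost everywhere. For $0\le\lambda<\lambda^*$,
\begin{equation}\label{st}
\int_Df'(u_\lambda)\eta^2\le\int_D|\nabla\eta|^2,\qquad\eta\in H^1_0(D).
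\end{equation}
\end{lem}

\begin{proof}
Let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_D$ and $\int\phi=1$. For $\lambda<\lambda^*$, Jensen's inequality shows that $y=\int u_\lambda\phi$ satisfies $(\lambda_D+\alpha)y\ge\lambda+a_2y^2$. This bounds both $\lambda$ and $y$. If $\lambda<\lambda'<\lambda^*$, then $z=u_{\lambda'}-u_\lambda>0$ satisfies $-\Delta z\ge f'(u_\lambda)z$. Multiplying by $\eta^2/z$ and integrating by parts gives \eqref{st} for $\eta\in C_c^\infty(D)$, which is enough.
\end{proof}

\begin{lem}\label{extra}
Let $O=D$ and $g=0$, or let $D=B_R$, $O=O_\rho$ and $g=u^*(\rho)$. Suppose that $u^*$ is bounded on $O$ and that the first Dirichlet eigenvalue of $-\Delta-V$ in $O$ is positive. Then for some $\delta>0$,
\[
\sup_{x\in O}\bE_x\big[\exp\{(\lambda^*+\delta)\sigma^O+(g+\delta)Y^O\}\big]<\infty .
\]
\end{lem}

\begin{proof}
By the gauge theorem \cite[Chapter 4]{CZ}, the positive function
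\[
z(x)=\Pi_x\Big[\int_0^{\tau_O}e^{\int_0^tV(\xi_s)ds}\,dt+e^{\int_0^{\tau_O}V(\xi_s)ds}\Big]
\]
is bounded. It solves $-\Delta z=Vz+1$ in $O$ and equals $1$ on $D\cap\partial O$. By Taylor's formula, $v=u^*+2\delta z$ satisfies $-\Delta v\ge\lambda^*+\delta+f(v)$ for small $\delta$. Now apply Lemma \ref{exp}(b).
\end{proof}

This lemma has two consequences. First, if $u^*$ is bounded, then the first eigenvalue of $-\Delta-V$ in $D$ is zero. Indeed, it is nonnegative by \eqref{st}, and it cannot be positive by the definition of $\lambda^*$. In this case we let $h$ be a corresponding positive eigenfunction. It is bounded, and
\begin{equation}\label{inv}
h=G(Vh),\qquad \Pi_x\big[e^{\int_0^tV(\xi_s)ds}h(\xi_t);t<\tau_D\big]=h(x).
\end{equation}
Second, we always have $\lambda^*>\bar\lambda$. Otherwise the constant $\bar u$ would be a supersolution for $\lambda^*$. This would give $u^*\le\bar u$ and $V\le0$, and the first eigenvalue would be positive.

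\subsection{Low dimensions}

The test functions in the next proof are those of \cite{CR}.

\begin{prop}\label{low}
If $d\le9$, or if $\pi=0$ and $d\le15$, then $u^*$ is bounded.
\end{prop}

\begin{proof}
Suppose first that $\pi\ne0$. Choose $\delta>0$ with $\pi(\delta,\infty)>0$, and put $n(u)=\int_{(\delta,\infty)}e^{\theta u}\pi(d\theta)$. Then $n'\ge\delta n$, and $nn''\ge n'^2$ by the Cauchy--Schwarz inequality. For $j=0,1,2$ we have $f_0^{(j)}=n^{(j)}+O(u^2e^{\delta u})\sim n^{(j)}$ as $u\to\infty$. Hence, for every $\vartheta\in(0,1)$,
\begin{equation}\label{th}
f_0f_0''\ge\vartheta f_0'^2\quad\text{for large }u .
\end{equation}
If $\pi=0$, then \eqref{th} holds with $\vartheta=1/2$.

In both cases take $1<p<1+\sqrt\vartheta$, and put $\Theta(u)=p^2\int_0^uf_0^{2p-2}f_0'^2$. By \eqref{th}, $(f_0^{2p-1}f_0')'\ge(2p-1+\vartheta)f_0^{2p-2}f_0'^2$ for large $u$. Thus
\[
\Theta\le C+c_0f_0^{2p-1}f_0',\qquad c_0=\frac{p^2}{2p-1+\vartheta}<1 .
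\]
Let $u=u_\lambda$ with $\lambda<\lambda^*$. Taking $\eta=f_0(u)^p$ in \eqref{st}, we get
\[
\int(f_0'(u)-\alpha)f_0(u)^{2p}\le\int\nabla u\cdot\nabla\Theta(u)\le\int(\lambda^*+f_0(u))\Theta(u).
\]
Since $c_0<1$ and $f_0,f_0'$ tend to infinity, $\int f_0'(u)f_0(u)^{2p}$ is bounded uniformly in $\lambda<\lambda^*$.

If $\pi\ne0$, it follows that $f_0(u_\lambda)$ is bounded in $L^q$ for every $q<5$. For $d\le9$ we take $q>9/2$ and use $u_\lambda\le G(\lambda^*+f_0(u_\lambda))$.

If $\pi=0$, then $u_\lambda$ is bounded in $L^q$ for every $q<5+2\sqrt2$. For $d\le15$ we take $15/2<q'<q$ and obtain
\[
\|u_\lambda\|_\infty\le C+C\|u_\lambda^2\|_{q'}\le C+C'\|u_\lambda\|_\infty^{2-q/q'} .
\]
The last exponent is less than $1$, so $\|u_\lambda\|_\infty$ stays bounded.
\end{proof}

\subsection{The spine in a ball}

Let $D=B_R$, and let $\tau_\rho$ be the hitting time of the sphere of radius $\rho$. For $\bar\lambda<\lambda<\lambda^*$ we have $\Delta u_\lambda<0$, so $u_\lambda'<0$ on $(0,R)$. Hence $u^*$ is nonincreasing, and it is finite on $(0,R)$ by Lemma \ref{stab}. If $u^*$ is unbounded, then $u^*(\rho)\to\infty$ as $\rho\to0$, and $d\ge10$.

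\begin{lem}\label{ball}
Assume that $D=B_R$ and that $u^*$ is unbounded.

{\rm(a)} For $\lambda>\lambda^*$ we have $u_\lambda=\infty$ on $D\setminus\{0\}$.

{\rm(b)} The first eigenvalue of $-\Delta-V$ in each $O_\rho$ is positive. Up to a constant factor, there is a unique positive radial solution $h$ of $\Delta h+Vh=0$ in $D\setminus\{0\}$ that vanishes on $\partial D$. It satisfies
\begin{equation}\label{hFK}
h(x)=h(\rho)\,\Pi_x\big[e^{\int_0^{\tau_\rho}V(\xi_s)ds};\tau_\rho<\tau_D\big],\qquad x\in O_\rho .
\end{equation}

{\rm(c)} We have $\liminf_{\rho\to0}\rho^{d-2}h(\rho)=0$.
\end{lem}

\begin{proof}
(a) We use the concave truncation of \cite{BCMR}. Suppose that $u_\lambda$ is finite on $D\setminus\{0\}$, and take $\lambda'\in(\lambda^*,\lambda)$. Define $\Psi$ by
\[
\int_0^{\Psi(u)}\frac{dy}{F_{\lambda'}(y)}=\int_0^u\frac{dy}{F_\lambda(y)} .
\]
Then $\Psi(u)\le u$, and $\Psi$ is bounded because $\int_0^\infty1/F_\lambda<\int_0^\infty1/F_{\lambda'}<\infty$. Also $\Psi'=F_{\lambda'}(\Psi)/F_\lambda$ and $\Psi''=\Psi'\cdot(f'(\Psi)-f')/F_\lambda\le0$. Therefore $-\Delta\Psi(u_\lambda)\ge F_{\lambda'}(\Psi(u_\lambda))$ off the origin. By Lemma \ref{exp}, $u_{\lambda'}$ is bounded, which is impossible.

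(b) By \eqref{st} the first eigenvalue in $O_{\rho/2}$ is nonnegative, and the one in $O_\rho$ is strictly larger. By the gauge theorem, the expectation in \eqref{hFK} is a positive radial solution in $O_\rho$, with boundary values $1$ and $0$. Radial solutions vanishing at $R$ are proportional to each other, and (b) follows.

(c) Off the origin, $h>0$ and $(\alpha-\Delta)h=f_0'(u^*)h$. So $h$ dominates the $\alpha$-potential of $f_0'(u^*)h$, and this last function is integrable near $0$. If (c) failed, we would get $\int_{0+}sf_0'(u^*(s))\,ds<\infty$. For $\bar\lambda<\lambda<\lambda^*$, integrating the radial equation twice and using $f_0(u)\le uf_0'(u)$ gives
\[
u_\lambda(0)\le u^*(\rho)+\frac1{d-2}\int_0^\rho s\big(\lambda^*+u_\lambda(0)f_0'(u^*(s))\big)\,ds .
\]
For small $\rho$ this bounds $u_\lambda(0)=\|u_\lambda\|_\infty$ uniformly in $\lambda$, a contradiction.
\end{proof}

In the setting of this lemma, the \emph{spine} is the diffusion on $D\setminus\{0\}$ with generator $\Delta+2\nabla\log h\cdot\nabla$. We denote its law by $\Pi^h_x$ and its lifetime by $\zeta$. For a stopping time $T$ and a functional $F\ge0$ of the path up to $T$,
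\begin{equation}\label{htr}
\Pi^h_x[F;T<\zeta]=h(x)^{-1}\,\Pi_x\big[F\,e^{\int_0^TV(\xi_s)ds}h(\xi_T);T<\tau_D\big].
\end{equation}
We write $\Pi^h_\mu$ when the initial law is $h(x)\mu(dx)/\la\mu,h\ra$. By \eqref{hFK} the spine hits every sphere of radius $\rho<|x|$. So $\zeta=\lim_{\rho\to0}\tau_\rho$ is the time, possibly infinite, at which it reaches the centre. The law of $\zeta$ has no atom in $[0,\infty)$, because $\tau_\rho$ has no atom and is independent of $\zeta-\tau_\rho$. Finally, by \eqref{htr},
\[
\Pi^h_x\big[e^{-\int_0^{\tau_\rho}f_0'(u^*(\xi_s))ds}\big]\le\frac{h(\rho)}{h(x)}\Big(\frac\rho{|x|}\Big)^{d-2},
\]
so Lemma \ref{ball}(c) gives
\begin{equation}\label{div}
\int_0^\zeta f_0'(u^*(\xi_s))\,ds=\infty\qquad\Pi_x^h\text{-a.s.}
\end{equation}

\subsection{High dimensions}

\begin{lem}\label{ode}
Let $D=B_R$, $\vartheta\in\{1/2,1\}$, $d\ge4+6/\vartheta$ and $\bar\lambda<\lambda<\lambda^*$. Suppose that $F_\lambda F_\lambda''\ge\vartheta F_\lambda'^2$ on $[\bar u,\infty)$. Then
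\[
|x|^2f'(u_\lambda(x))\le\frac2\vartheta\Big(d-\frac2\vartheta\Big)\le\frac{(d-2)^2}4,\qquad x\in D .
\]
\end{lem}

\begin{proof}
The second inequality says that $4(d-4)\le(d-2)^2/4$ for $d\ge16$ and that $2(d-2)\le(d-2)^2/4$ for $d\ge10$, both of which are true.

For the first inequality it is enough to consider the radii $\rho$ with $u_\lambda(\rho)>\bar u$. If there are any, they form an interval $(0,\rho_0)$. On it the functions
\[
P=-\rho u_\lambda',\qquad Q=\rho^2F_\lambda(u_\lambda),\qquad W=\rho^2f'(u_\lambda),\qquad p=Q/P
\]
are positive. As $\rho\to0$ we have $p\to d$ and $W\to0$. Let a dot denote differentiation in $\log\rho$. Then $\dot P=Q-(d-2)P$, $\dot Q=2Q-WP$ and $\dot W=2W-\rho^2f''(u_\lambda)P$. By hypothesis $\rho^2f''(u_\lambda)\ge\vartheta W^2/Q$. Hence
\[
\dot p=p(d-p)-W,\qquad \dot W\le W(2-\vartheta W/p).
\]
In the variables $k=\vartheta W/p$ and $y=p-d+2/\vartheta$ this becomes
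\[
\dot k\le k\Big(y-\frac{1-\vartheta}{\vartheta}(2-k)\Big),\qquad \dot y=p\Big(\frac{2-k}\vartheta-y\Big).
\]

We claim that the trajectory stays in the region $\{y>0,\ k+\vartheta y/2<2\}$. It starts there, since $(k,y)\to(0,2/\vartheta)$ as $\rho\to0$. In the region $p$ is bounded and $\dot y\ge-py/2$, so $y$ cannot reach $0$. At a point where $y>0$ and $k+\vartheta y/2=2$, we have
\[
\dot k+\frac\vartheta2\dot y\le\frac y4\big(2(1+\vartheta)k-\vartheta p\big)<0,
\]
because $k<2$ and $\vartheta p>\vartheta d-2\ge4(1+\vartheta)$. So the trajectory cannot reach this edge either, and the claim holds. Since $d\ge6/\vartheta$, we conclude that
\[
W=\frac{kp}\vartheta\le\Big(\frac2\vartheta-\frac y2\Big)\Big(d-\frac2\vartheta+y\Big)\le\frac2\vartheta\Big(d-\frac2\vartheta\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{high}
Let $D=B_R$. Assume either that $d\ge16$, or that $d\ge10$, $\alpha=\beta=0$ and $\pi=\varepsilon(\delta_1+\delta_2)$ with $\varepsilon>0$ small enough, depending on $d$ and $R$. Then $u^*$ is unbounded, and $\Pi^h_x[\zeta]\le R^2/4$ for all $x\in D\setminus\{0\}$.
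\end{prop}

\begin{proof}
For $\lambda>\bar\lambda$, the function $2F_\lambda F_\lambda''-F_\lambda'^2$ is positive at $\bar u$ and has derivative $2F_\lambda f'''\ge0$. So when $d\ge16$, Lemma \ref{ode} applies with $\vartheta=1/2$.

In the second case $f(u)=\varepsilon(n(u)-2-3u)$, where $n(u)=e^u+e^{2u}$. For small $\varepsilon$ the function $(R^2-|x|^2)/d$ is a supersolution for $\lambda=1$, so $\lambda^*\ge1>8\varepsilon$. For $\lambda\ge8\varepsilon$ and $u\ge0$,
\[
\varepsilon^{-2}(F_\lambda F_\lambda''-F_\lambda'^2)\ge(n+6-3u)n''-n'^2\ge e^{3u}-15(u-2)^+e^{2u}\ge0,
\]
since $e^u\ge e^3(u-2)$. So Lemma \ref{ode} applies with $\vartheta=1$.

In both cases, letting $\lambda\uparrow\lambda^*$ gives $\rho^2V(\rho)\le(d-2)^2/4$. Whether or not $u^*$ is bounded, $h$ is a positive radial solution of $\Delta h+Vh=0$ that vanishes at $R$. Put $\tilde h=\rho^{(d-2)/2}h$ and $l=\log(R/\rho)$. Then
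\[
\frac{d^2\tilde h}{dl^2}=\Big(\frac{(d-2)^2}4-\rho^2V\Big)\tilde h\ge0,
\]
so $\tilde h/l$ is nondecreasing in $l$. In particular $h$ is unbounded, and therefore $u^*$ is unbounded too.

The radial part of the spine has speed density $\rho\tilde h(\rho)^2$ and scale function
\[
s(\rho)=\int_0^\rho\frac{dy}{y\tilde h(y)^2}\le\frac{\log(R/\rho)}{\tilde h(\rho)^2},
\]
where we used the monotonicity of $\tilde h/l$. Consequently
\[
\Pi^h_x[\zeta]=\int_0^Rs(|x|\wedge\rho)\,\rho\tilde h(\rho)^2\,d\rho\le\int_0^R\rho\log(R/\rho)\,d\rho=\frac{R^2}4 .\qedhere
\]
\end{proof}

\section{The total mass}\label{s:mass}

\subsection{Bounded extremal solutions}

We use Delange's Tauberian theorem \cite{De} in the following form. Let $N\ge0$ be nondecreasing, and let $I(s)=\int_0^\infty e^{-st}N(t)\,dt$ converge for $\re s>1$. Suppose that $I$ extends analytically to every point $s\ne1$ of the line $\re s=1$. Suppose also that $I(s)=g_1(s)(s-1)^{-1/2}+g_2(s)$ near $1$, with $g_1,g_2$ analytic at $1$ and $g_1(1)\ne0$. Then $N(t)\sim g_1(1)e^tt^{-1/2}/\Gamma(1/2)$ as $t\to\infty$.

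\begin{theo}\label{tailb}
Assume that $u^*$ is bounded. There is a constant $c>0$ such that for every $\mu$, as $r\to\infty$,
\[
\bP_\mu[\sigma>r]\sim c\,\la\mu,h\ra e^{\la\mu,u^*\ra}\,r^{-3/2}e^{-\lambda^*r}.
\]
\end{theo}

\begin{proof}
For complex $\lambda$ with $\re\lambda\le\lambda^*$, define $u_\lambda(x)$ by the L\'evy--Khintchine formula for $\sigma$ under $\bP_x$. Then $\re u_\lambda\le u^*$. Also $|u_\lambda|\le|\lambda|u^*/\lambda^*$, because $|e^{\lambda r}-1|\le|\lambda|(e^{\lambda^*r}-1)/\lambda^*$. So \eqref{ueq} extends to this closed half-plane. As $G$ maps $L^q$ to $L^\infty$, the map $\lambda\mapsto u_\lambda$ is continuous from the half-plane into the complex space $C_b(D)$.

Let $\lambda=\lambda^*+iq$ with $q\ne0$. The only constant in $H^1_0(D)$ is $0$, so Lemma \ref{aper} gives $\re u_\lambda<u^*$ everywhere. Hence $\re f'(u_\lambda)\le f'(\re u_\lambda)<V$. If $\eta=G(f'(u_\lambda)\eta)$, then
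\[
\int V|\eta|^2\le\int|\nabla\eta|^2=\int\re f'(u_\lambda)|\eta|^2,
\]
so $\eta=0$. By the Fredholm alternative and the implicit function theorem, $\lambda\mapsto u_\lambda$ extends analytically to a neighbourhood of $\lambda^*+iq$.

Next consider the point $\lambda^*$. The Fredholm operator $\eta\mapsto\eta-G(V\eta)$ has index $0$ and kernel $\mathbb Ch$. Its range is the kernel of $\ell(\eta)=\int Vh\eta$, and $\ell(G\eta)=\int h\eta$ by \eqref{inv}. In particular $G1$ is not in the range. Write $u=u^*+yh+\eta$ with $y\in\mathbb C$ and $\int\eta h=0$. By the implicit function theorem, the solutions $(\lambda,u)$ of \eqref{ueq} near $(\lambda^*,u^*)$ form an analytic curve parametrized by $y$, on which $\lambda-\lambda^*$ and $\eta$ are $O(y^2)$. Applying $\ell$ to the equation gives
\[
\lambda^*-\lambda=\kappa y^2+O(y^3),\qquad\kappa=\frac{\int f''(u^*)h^3}{2\int h}>0 .
\]
For real $\lambda<\lambda^*$, the solution $u_\lambda$ corresponds to $y<0$. So near $\lambda^*$ it is an analytic function of $\sqrt{\lambda^*-\lambda}$, and
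\[
u_\lambda=u^*-\kappa^{-1/2}\sqrt{\lambda^*-\lambda}\;h+O(|\lambda^*-\lambda|).
\]

Now take $N(t)=\bE_\mu[\sigma e^{(\lambda^*+1)\sigma};\sigma\le t]$. Then $sI(s)$ is the derivative of $e^{\la\mu,u_\lambda\ra}$ at $\lambda=\lambda^*+1-s$. Delange's theorem gives $N(t)\sim C_\mu e^tt^{-1/2}$, where
\[
C_\mu=\frac{\la\mu,h\ra e^{\la\mu,u^*\ra}}{2\sqrt\kappa\,\Gamma(1/2)} .
\]
An integration by parts then yields
\[
\bP_\mu[\sigma>r]=\int_{(r,\infty)}t^{-1}e^{-(\lambda^*+1)t}\,dN(t)\sim\frac{C_\mu}{\lambda^*}\,r^{-3/2}e^{-\lambda^*r}.\qedhere
\]
\end{proof}

\subsection{A ratio limit theorem for subordinators}

In the next result nothing is assumed about the regularity of any tail.

\begin{prop}\label{ratio}
Let $(A,S)$ be a subordinator in $\R_+^2$ with L\'evy measure $\nu$. Let $T$ be an independent subordinator such that $T_y$ and $S_y+T_{A_y}$ have the same law for all $y\ge0$. Assume that
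\begin{itemize}
\item[(i)] $\bE[A_1]<1$;
\item[(ii)] the support of $\nu$ generates a dense subgroup of $\R^2$;
\item[(iii)] $\gamma=\sup\{\lambda:\bE[e^{\lambda T_1}]<\infty\}$ lies in $(0,\infty)$, and $b=\log\bE[e^{\gamma T_1}]<\infty$;
\item[(iv)] $\bE[e^{\gamma'S_1}]<\infty$ for some $\gamma'>\gamma$.
\end{itemize}
Put $\Lambda(r)=\bP[T_1>r]$ and $H_r(y,s)=\bP[T_y>r-s]/\Lambda(r)$. Then for $y\ge0$ and $s\in\R$,
\begin{equation}\label{Hlim}
\lim_{r\to\infty}H_r(y,s)=y\,e^{b(y-1)+\gamma s}.
\end{equation}
Moreover, for each $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{Hbd}
H_r(y,s)\le Ce^{(b+\delta)y+(\gamma+\delta)s},\qquad r,y,s\ge0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: rough bounds.} We have
\[
\Lambda(r)\ge\bP[A_1\ge y,\,S_1\ge s]\;\bP[T_y>r-s].
\]
The first factor is positive, since both $A$ and $S$ have jumps by (ii). So the functions $H_r$ are locally bounded, uniformly in $r$. Taking $y=2$ and $s=0$, we also get $\Lambda(r+r')\ge c\Lambda(r)\Lambda(r')$ with $c>0$. By Fekete's lemma $r^{-1}\log\Lambda(r)$ converges, and (iii) identifies the limit:
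\begin{equation}\label{fek}
\Lambda(r)=e^{-\gamma r+o(r)} .
\end{equation}

\emph{Step 2: Kendall's identity.} Let $U_t=t-A_t$ and $L_y=\inf\{t:U_t>y\}$. This time is finite by (i). For $q\ge0$ put $v=-\log\bE[e^{-qT_1}]$. The identity in law for $T$ shows that $e^{vU_t-qS_t}$ is a martingale. It is bounded up to time $L_y$, so $\bE[e^{-qS_{L_y}}]=e^{-vy}$. Thus $S_{L_y}$ has the law of $T_y$.

Kendall's identity \cite[Corollary VII.3]{B} states that, for a spectrally negative L\'evy process, $t\,\bP[L_y\in dt]\,dy=y\,\bP[U_t\in dy]\,dt$ on $(0,\infty)^2$. Apply it under the Esscher transform with density $e^{-qS_t}/\bE[e^{-qS_t}]$, and multiply by $\bE[e^{-qS_t}]$. This gives
\[
t\,\bE[e^{-qS_{L_y}};L_y\in dt]\,dy=y\,\bE[e^{-qS_t};U_t\in dy]\,dt .
\]
Hence, for continuous $\psi\ge0$ with compact support in $(0,\infty)$,
\begin{equation}\label{ken}
\Gamma_r(\psi):=\int_0^\infty\frac{\psi(y)}y\,\bP[T_y>r]\,dy=\int_0^\infty\bE[\psi(U_t);S_t>r]\,\frac{dt}t .
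\end{equation}

\emph{Step 3: adding one jump.} Let $E\subset\R_+^2$ be a bounded Borel set at positive distance from the origin. Let $N_t$ be the number of jumps of $(A,S)$ in $E$ up to time $t$. Put $\nu^*(da,ds)=e^{ba+\gamma s}\nu(da,ds)$. By \eqref{ken} and Mecke's formula for the Poisson process of jumps,
\begin{multline}\label{mec}
\int_E\Gamma_{r-s}(\psi(\cdot-a))\,\nu(da,ds)-\nu^*(E)\Gamma_r(\psi)\\
=\int_0^\infty\bE\Big[\Big(\frac{N_t}t-\nu^*(E)\Big)\psi(U_t);S_t>r\Big]\frac{dt}t .
\end{multline}
We claim that this is $o(\Lambda(r))$.

Let $\kappa=\log\bE[e^{\gamma'S_1}]$, and fix $\varepsilon>0$ with $\gamma'-\kappa\varepsilon>\gamma$. By Mecke's formula and Markov's inequality, for large $r$ the times $t\le\varepsilon r$ contribute at most
\[
C\int_0^{\varepsilon r}\bP[S_t>r-C]\,\frac{dt}t\le C'e^{-\gamma'r}\int_0^{\varepsilon r}(e^{\kappa t}-1)\frac{dt}t\le C'e^{-(\gamma'-\kappa\varepsilon)r}.
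\]
For $t>\varepsilon r$, fix $\eta>0$. The event $\{|N_t/t-\nu^*(E)|\le\eta\}$ contributes at most $\eta\Gamma_r(\psi)\le C\eta\Lambda(r)$, by Step 1. On its complement we change the measure by $e^{\gamma S_t-bU_t}$, which is a martingale by (iii) and the identity in law. Under the new measure $\bP^*$, the variable $N_t$ is Poisson with mean $t\nu^*(E)$. So the complement contributes at most
\[
Ce^{-\gamma r}\int_{\varepsilon r}^\infty\bE^*\Big[\Big|\frac{N_t}t-\nu^*(E)\Big|;\Big|\frac{N_t}t-\nu^*(E)\Big|>\eta\Big]\frac{dt}t\le C_\eta e^{-(\gamma+c_\eta)r},
\]
with $c_\eta>0$. By \eqref{fek}, both exponential terms are $o(\Lambda(r))$. As $\eta$ is arbitrary, the claim follows.

\emph{Step 4: the limit.} By Step 1, every sequence $r\to\infty$ has a subsequence along which $H_r$ converges to some $H$, weakly-$*$ in $L^\infty$ on compact subsets of $\mathbb H=(0,\infty)\times\R$. Put
\[
\tilde H(y,c)=y^{-1}e^{-by-\gamma c}H(y,c).
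\]
Replace $r$ by $r-c$ in \eqref{mec}, divide by $\Lambda(r)$, and integrate against a test function $\chi(c)$. In the limit we get
\[
\int_E\nu^*(da,ds)\iint\psi(y)\chi(c)e^{by+\gamma c}\big(\tilde H(y+a,c+s)-\tilde H(y,c)\big)\,dy\,dc=0 .
\]
The inner integral is continuous in $(a,s)$, and $E$ is arbitrary. So $\tilde H(\cdot+z)=\tilde H$ a.e.\ on $\mathbb H$ for every $z$ in the support of $\nu$, and hence for all finite sums of such points. If $z=z_1-z_2$ is a difference of two such sums, then
\[
\tilde H(x+z)=\tilde H(x+z_1)=\tilde H(x)
\]
for a.e.\ $x$ such that $x$ and $x+z$ lie in $\mathbb H$. By (ii), $\tilde H$ is a.e.\ constant.

Thus $H(y,s)=Cye^{by+\gamma s}$ a.e. This function is continuous, and each $H_r$ is nondecreasing in both variables, so the convergence holds at every point of $\mathbb H$. Since $H_r(1,0)=1$, we have $C=e^{-b}$ for every subsequence. This proves \eqref{Hlim}, the case $y=0$ being trivial.

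\emph{Step 5: the bound.} The cases $y=1$ and $y=2$ of \eqref{Hlim} say that the law of $T_1$ is convolution equivalent with index $\gamma$. For such laws, Kesten's bound (see \cite{Pa}) states that $\bP[T_n>r]\le Ce^{(b+\delta)n}\Lambda(r)$ for all integers $n\ge1$ and all $r$. Also $\Lambda(r-1)\le e^{\gamma+\delta}\Lambda(r)$ for large $r$, which gives $\Lambda(r-s)\le Ce^{(\gamma+\delta)s}\Lambda(r)$ for $r,s\ge0$. These two bounds imply \eqref{Hbd}.
\end{proof}

\subsection{Unbounded extremal solutions}

For $D=B_R$, we abbreviate $\sigma_t^{O_\rho}$, $\sigma^{O_\rho}$ and $Y^{O_\rho}$ to $\sigma^\rho_t$, $\sigma^\rho$ and $Y^\rho$. Let $\mathcal G_\rho$ be the $\sigma$-field generated by $X^{O_\rho}$ and the exit measure from $O_\rho$.

\begin{theo}\label{tails}
Assume that $D=B_R$ and that $u^*$ is unbounded. Let the supports of $\mu$ and $\mu'$ avoid the origin. Then for every $s\in\R$,
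\begin{equation}\label{rat}
\lim_{r\to\infty}\frac{\bP_{\mu'}[\sigma>r-s]}{\bP_\mu[\sigma>r]}=e^{\lambda^*s}\,\frac{\la\mu',h\ra e^{\la\mu',u^*\ra}}{\la\mu,h\ra e^{\la\mu,u^*\ra}} .
\end{equation}
Moreover, for all small $\rho$ we have in $L^1(\bP_\mu)$
\begin{equation}\label{L1}
\lim_{r\to\infty}\frac{\bP_\mu[\sigma>r\,|\,\mathcal G_\rho]}{\bP_\mu[\sigma>r]}=\frac{h(\rho)Y^\rho}{\la\mu,h\ra}\exp\big\{\lambda^*\sigma^\rho+u^*(\rho)Y^\rho-\la\mu,u^*\ra\big\}.
\end{equation}
\end{theo}

\begin{proof}
Choose $\rho'$ so small that $a_2(u^*)^2\ge4\lambda^*$ on $B=B_{\rho'}$. Take any $\rho<\rho'$ such that $\mu$ and $\mu'$ live on $O_\rho$.

Start the superprocess with mass $y$ on the sphere of radius $\rho$, and let $T_y$ be its total mass. Run it first until it exits $B$. Then run the exit measure until it exits $O_\rho$. Let $S_y$ be the total mass accumulated in these two stages, and $A_y$ the mass returned to the sphere of radius $\rho$. By rotation invariance, these laws do not depend on how the initial mass is spread over the sphere. By the branching property they are the marginals of subordinators $T$ and $(A,S)$. The Markov property gives the identity in law required in Proposition \ref{ratio}. We check the four conditions there.

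Condition (i) holds because Brownian motion started at radius $\rho'$ may be killed before it reaches radius $\rho$. Condition (iii) holds with $\gamma=\lambda^*$ and $b=u^*(\rho)$, by Lemma \ref{ball}(a).

If (ii) fails, then $|\bE[e^{iaA_1+iqS_1}]|=1$ for some real pair $(a,q)\ne(0,0)$. Put
\begin{align*}
w_2(x)&=\log\bE_x[e^{iaY^\rho+iq\sigma^\rho}],&&x\in O_\rho,\\
w_1(x)&=\log\bE_x[e^{w_2(\rho')Y^B+iq\sigma^B}],&&x\in B .
\end{align*}
Both functions solve $-\Delta w=iq+f(w)$ and have nonpositive real part. The boundary value of $w_1$ is $w_2(\rho')$. The boundary values of $w_2$ are $ia$ at radius $\rho$ and $0$ at radius $R$. Our assumption says that $\re w_1(\rho)=0$. Lemma \ref{aper} with $v=0$ gives $\re w_1\equiv0$, so $\re w_2(\rho')=0$. Applying the lemma to $w_2$, we find that $\im w_2\equiv0$ and $a=q=0$. This is a contradiction.

For (iv), let $v_\lambda=\log\bE_x[e^{\lambda\sigma^\rho}]$ with $|x|=\rho'$. Clearly $v_{\lambda^*}<u^*(\rho')$. By Lemmas \ref{extra} and \ref{ball}(b), $v_\lambda$ is finite and continuous for $\lambda$ near $\lambda^*$. So there is $\varepsilon\in(0,1/2)$ such that $\gamma'=(1+\varepsilon)\lambda^*$ satisfies $v_{\gamma'}\le(1-\varepsilon)u^*(\rho')$. By \eqref{conv} and the choice of $\rho'$, we have in $B\setminus\{0\}$
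\[
-\Delta\big((1-\varepsilon)u^*\big)-f\big((1-\varepsilon)u^*\big)\ge(1-\varepsilon)\big(\lambda^*+\varepsilon a_2(u^*)^2\big)\ge\gamma' .
\]
For $|x|=\rho$, Lemma \ref{exp}(b) now gives
\[
\log\bE[e^{\gamma'S_1}]=\log\bE_x[e^{\gamma'\sigma^B+v_{\gamma'}Y^B}]\le(1-\varepsilon)u^*(\rho)<\infty .
\]

So Proposition \ref{ratio} applies. By the Markov property,
\[
\frac{\bP_\mu[\sigma>r-s\,|\,\mathcal G_\rho]}{\Lambda(r)}=H_r(Y^\rho,\sigma^\rho+s)\longrightarrow Y^\rho e^{u^*(\rho)(Y^\rho-1)+\lambda^*(\sigma^\rho+s)} .
\]
This convergence holds in $L^1$, by \eqref{Hbd} and Lemma \ref{extra}. Apply Lemma \ref{exp}(c) with $O=O_\rho$, $k=\lambda^*$ and $g=u^*(\rho)$. In this case $w=u^*$, by the Markov property. Using \eqref{hFK}, we see that the mean of the limit is
\[
e^{\lambda^*s-u^*(\rho)}\,e^{\la\mu,u^*\ra}\la\mu,h\ra/h(\rho).
\]
The same holds for $\mu'$, and both assertions follow by division.
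\end{proof}

\section{Local convergence}\label{s:lc}

Fix $t>0$ and recall $M_t$ from \eqref{M}. By the Markov property, the density of $\bP_\mu[\,\cdot\,|\sigma>r]$ with respect to $\bP_\mu$ on $\mathcal F_t$ is
\[
D_r=\frac{\bP_{X_t}[\sigma>r-s]\big|_{s=\sigma_t}}{\bP_\mu[\sigma>r]} .
\]
The Markov property and Lemma \ref{exp}(c), with $O=D$ and $k=\lambda^*$, also give
\begin{equation}\label{EM}
\bE_\mu[M_t]=\frac{\bE_\mu[\la X_t,h\ra e^{\lambda^*\sigma}]}{\la\mu,h\ra e^{\la\mu,u^*\ra}}=\frac{\Pi_\mu\big[e^{\int_0^tV(\xi_s)ds}h(\xi_t);t<\tau_D\big]}{\la\mu,h\ra}.
\end{equation}

\subsection{The non-explosive limit}

\begin{theo}\label{lcb}
Assume that $u^*$ is bounded. Then $\bE_\mu[M_t]=1$ for every $\mu$, and as $r\to\infty$,
\[
\bE_\mu[F\,|\,\sigma>r]\longrightarrow\bE_\mu[M_tF],
\]
uniformly over $\mathcal F_t$-measurable random variables $F$ with $|F|\le1$.
\end{theo}

\begin{proof}
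By Theorem \ref{tailb}, $D_r\to M_t$ almost surely. By \eqref{EM} and \eqref{inv}, $\bE_\mu[M_t]=1$. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\begin{rem}
The exponential factor in \eqref{M} changes $\Phi(z)$ into the space-dependent mechanism $\Phi(z-u^*(x))-\Phi(-u^*(x))$. It plays the role of the constant shift in \cite{HL}. The factor $\la X_t,h\ra$ is the usual size-biasing, which corresponds to immigration along the spine \cite{RR,Ev}. Our proofs do not use this description.
\end{rem}

\subsection{The limit in a ball}

If $u^*$ is unbounded, the mean of $M_t$ may be less than $1$. Fatou's lemma then gives only a lower bound for the limit, and we have to find out where the remaining probability goes.

\begin{theo}\label{lcs}
Assume that $D=B_R$, that $u^*$ is unbounded, and that the support of $\mu$ avoids the origin. Then $\bE_\mu[M_t]=\Pi^h_\mu[\zeta>t]$. For every $\varepsilon>0$, as $r\to\infty$,
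\begin{equation}\label{lim}
\bE_\mu[Fe^{-\varepsilon\sigma_t}\,|\,\sigma>r]\longrightarrow\bE_\mu[M_tFe^{-\varepsilon\sigma_t}],
\end{equation}
uniformly over $\mathcal F_t$-measurable random variables $F$ with $|F|\le1$. In particular,
\begin{equation}\label{expl}
\lim_{a\to\infty}\lim_{r\to\infty}\bP_\mu[\sigma_t>a\,|\,\sigma>r]=\Pi^h_\mu[\zeta\le t].
\end{equation}
\end{theo}

\begin{proof}
The first claim follows from \eqref{EM} and \eqref{htr}. By the branching property, replacing $X_t$ by its restriction to $O_\rho$ can only decrease $D_r$. Apply \eqref{rat} and let $\rho\to0$. Since $X_t(\{0\})=0$ almost surely, we get $\liminf_rD_r\ge M_t$ almost surely. We are going to show that
\begin{equation}\label{up}
\limsup_{r\to\infty}\bE_\mu[e^{-\lambda^*\sigma_t}\,|\,\sigma>r]\le\bE_\mu[M_te^{-\lambda^*\sigma_t}].
\end{equation}
These two facts imply that $e^{-\lambda^*\sigma_t}D_r\to e^{-\lambda^*\sigma_t}M_t$ in $L^1$. Hence $D_r\to M_t$ in $L^1$ on each event $\{\sigma_t\le a\}$, which gives \eqref{lim} and \eqref{expl}.

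Let $k=\lambda^*\one_{(t,\infty)}$. Let $w_\rho$ be the function in Lemma \ref{exp} for $O=O_\rho$ and $g=u^*(\rho)$, and let $w$ be the one for $O=D$. By the Markov property,
\[
w_\rho(s,x)=\log\bE_x\big[e^{\lambda^*(\sigma-\sigma^\rho_{(t-s)^+})}\big],\qquad w(s,x)=\log\bE_x\big[e^{\lambda^*(\sigma-\sigma_{(t-s)^+})}\big].
\]
As $\rho\downarrow0$, the variable $\sigma^\rho_s$ increases. Its mean tends to that of $\sigma_s$, because Brownian motion does not hit the origin. So $\sigma_s^\rho\uparrow\sigma_s$, and by dominated convergence $u^*\ge w_\rho\downarrow w$ off the origin.

Now use $\sigma_t\ge\sigma^\rho_t$, then \eqref{L1}, Lemma \ref{exp}(c) and \eqref{htr}. For small $\rho$, the left side of \eqref{up} is at most
\[
e^{\la\mu,w_\rho(0,\cdot)-u^*\ra}\,\Pi^h_\mu\Big[\exp\Big\{-\int_0^{\tau_\rho}\big(V(\xi_s)-f'(w_\rho(s,\xi_s))\big)ds\Big\}\Big].
\]
As $\rho\downarrow0$ this decreases to
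\begin{equation}\label{I}
e^{\la\mu,w(0,\cdot)-u^*\ra}\,\Pi^h_\mu[e^{-I}],\qquad I=\int_0^{\zeta\wedge t}\big(V(\xi_s)-f'(w(s,\xi_s))\big)ds,
\end{equation}
where we used that $w(s,\cdot)=u^*$ for $s\ge t$. By Lemma \ref{exp}(c) with $O=D$, the contribution of $\{\zeta>t\}$ to \eqref{I} is
\[
\frac{\bE_\mu[\la X_t,h\ra e^{\lambda^*(\sigma-\sigma_t)}]}{\la\mu,h\ra e^{\la\mu,u^*\ra}}=\bE_\mu[M_te^{-\lambda^*\sigma_t}].
\]
The event $\{\zeta=t\}$ is null. So it remains to show that $I=\infty$ on $\{\zeta<t\}$.

Put $\omega(s)=\tanh\big(\sqrt{a_2\lambda^*}\,(t-s)^+\big)$ and $j=1-\omega^2$. The function $v(s,x)=j(s)u^*(x)$ is continuously differentiable in $s$. For $s<t$ and $x\ne0$, \eqref{conv} gives
\begin{align*}
-\partial_sv-\Delta v-f(v)&\ge j\big(-2\sqrt{a_2\lambda^*}\,\omega u^*+\lambda^*+a_2\omega^2(u^*)^2\big)\\
&=j\big(\sqrt{\lambda^*}-\sqrt{a_2}\,\omega u^*\big)^2\ge0 .
\end{align*}
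For $s\ge t$ the left side equals $\lambda^*$. So $w\le ju^*$ by Lemma \ref{exp}(b). Using \eqref{conv} again, we get $V-f'(w)\ge\omega^2f_0'(u^*)$. On $\{\zeta<t\}$, it follows from \eqref{div} that
\[
I\ge\omega(\zeta)^2\int_0^\zeta f_0'(u^*(\xi_s))\,ds=\infty .
\]
This proves \eqref{up}.
\end{proof}

\begin{rem}
Theorems \ref{lcb} and \ref{lcs} together show that in a ball the local limit exists for every $d$ and every $\Phi$ satisfying Assumption \ref{A}. Formula \eqref{lim} is the counterpart of the convergence to a killed process that He and Li \cite{HL} proved under the conditioning of large maximal jump. Their killing time is exponential. Here it is distributed as the time at which the spine reaches the centre.
\end{rem}

\subsection{The critical dimensions}

\begin{theo}\label{main}
Let $\Phi$ satisfy Assumption \ref{A}.

{\rm(a)} Let $D$ be any bounded domain. If $d\le9$, or if $\pi=0$ and $d\le15$, then for all $\mu$ and $t$ the law $\bP_\mu[\,\cdot\,|\sigma>r]$ converges in total variation on $\mathcal F_t$ to the probability $M_t\cdot\bP_\mu$.

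{\rm(b)} Let $D=B_R$ and $d\ge16$, and let the support of $\mu$ avoid the origin. Then the conditioned process converges locally in the sense of \eqref{lim}, and the limit explodes at an almost surely finite time. More precisely, for all $t>0$,
\[
\lim_{a\to\infty}\lim_{r\to\infty}\bP_\mu[\sigma_t>a\,|\,\sigma>r]=\Pi^h_\mu[\zeta\le t]\ge1-\frac{R^2}{4t}.
\]

{\rm(c)} Let $D=B_R$ and $10\le d\le15$. The conclusion of {\rm(a)} holds when $\pi=0$. The conclusion of {\rm(b)} holds when $\alpha=\beta=0$ and $\pi=\varepsilon(\delta_1+\delta_2)$ with $\varepsilon>0$ small enough.
\end{theo}

\begin{proof}
Part (a) follows from Proposition \ref{low} and Theorem \ref{lcb}, and it contains the first half of (c). Part (b) and the second half of (c) follow from Proposition \ref{high}, Theorem \ref{lcs} and Markov's inequality.
\end{proof}

\end{document}
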